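\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\C{\mathcal C}
\newcommand\K{\mathbb K}
\newcommand\F{\mathbb F}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\pp{\mathfrak p}
\newcommand\bn{\bar\nu}
\newcommand\rw[1]{\mathsf{#1}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Recursively free reflection arrangements over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"ucksch proved that the arrangement of a finite complex reflection group is recursively free exactly when the group has no irreducible factor $G_{27}$, $G_{29}$, $G_{31}$, $G_{33}$ or $G_{34}$. We extend this classification to all completely reducible finite reflection groups over all fields. If the order of the group is invertible, the complex answer persists with exactly two exceptions: the arrangement of $G_{27}$ is recursively free in characteristics $19$ and $31$. In the modular case we list all irreducible groups with a recursively free arrangement.
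\end{abstract}
\maketitle

\section{Introduction}

Let $\K$ be a field of characteristic $p\ge0$ and let $W$ be a finite group generated by reflections of $V=\K^\ell$. Transvections count as reflections. The reflecting hyperplanes of $W$ form an arrangement $\A(W)$, which for $\K=\mathbb C$ is free by a theorem of Terao \cite[Ch.~6]{OT}.

The Addition-Deletion Theorem singles out two classes of free arrangements. \emph{Inductively free} arrangements are built by adding hyperplanes. For \emph{recursively free} arrangements, due to Ziegler \cite{Zie}, one may also remove them.

Barakat and Cuntz \cite{BC} and Hoge and R\"ohrle \cite{HR} determined the inductively free complex reflection arrangements. Cuntz and Hoge \cite{CH} found that $\A(G_{27})$ is not even recursively free. M\"ucksch \cite{Muc} then showed that the irreducible complex groups with this defect are $G_{27}$, $G_{29}$, $G_{31}$, $G_{33}$ and $G_{34}$.

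Inductive freeness depends only on the intersection lattice. Recursive freeness is more delicate, because the hyperplanes that can be added to an arrangement depend on the field. Over finite fields, for instance, Yoshinaga \cite{Yos} obtained free arrangements by deleting hyperplanes from the arrangement of all rational ones. In this paper we decide recursive freeness of $\A(W)$ over every field. If $|W|$ is invertible in $\K$, the irreducible factors of $W$ have Shephard--Todd types, and the answer is as follows.

\begin{theorem}\label{thm:A}
Let $W$ be a finite reflection group whose order is invertible in $\K$. Then $\A(W)$ is recursively free if and only if $W$ has no irreducible factor of type $G_{29}$, $G_{31}$, $G_{33}$ or $G_{34}$ and, unless $p\in\{19,31\}$, none of type $G_{27}$.
\end{theorem}

The case $p=0$ is M\"ucksch's theorem. The intersection lattice of $\A(G_{27})$ is the same in all the characteristics allowed here, so the two exceptional primes are not caused by a degeneration of the lattice.

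Our second theorem removes the hypothesis on the order.

\begin{theorem}\label{thm:B}
Let $W$ be irreducible, let $\ell\ge3$, and suppose that $p$ divides $|W|$. Then $\A(W)$ is recursively free if and only if $W$ is conjugate, over the algebraic closure of $\K$, to one of the following:
\begin{enumerate}
\item a monomial group $G(r,k,\ell)$ with $p\nmid r$, or $S_{\ell+1}$ with $p\nmid\ell+1$;
\item $\mathrm{Sp}_\ell(q)$, a group between $\mathrm{SL}_\ell(q)$ and $\mathrm{GL}_\ell(q)$, or a group between $\mathrm{SU}_\ell(q)$ and $\mathrm{GU}_\ell(q)$;
\item $\mathrm O_4^-(q)$, or, for odd $q$, the group $\mathrm O_3(q)$ or its subgroup generated by the reflections in the secants of the invariant conic;
\item $3.\mathrm{Alt}_6$ with $(\ell,p)=(3,2)$, or $2\times3.\mathrm{Alt}_7$ with $(\ell,p)=(3,5)$;
\item the reduction of $G_{23}$ or $G_{24}$ modulo $3$, of $G_{27}$, $G_{32}$, $G_{35}$ or $G_{36}$ modulo $5$, or of $G_{36}$ or $G_{37}$ modulo $7$.
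\end{enumerate}
\end{theorem}

Arrangements of rank at most two are recursively free, and the property is compatible with products. So the two theorems settle the question whenever $V$ is a semisimple $W$-module. Without semisimplicity every arrangement in characteristic $p>0$ occurs as a factor of a reflection arrangement (Remark~\ref{rem:all}), so this hypothesis cannot be dropped.

We use the classification of finite reflection groups and the lattice data in \cite[App.~C]{OT}, but no machine computation. For $G_{24}$ and $G_{31}$ we build on ideas from \cite{Muc}, as indicated below. The last section shows that M\"ucksch's solution of a conjecture of Abe is valid in every characteristic $p>5$.

\section{Recollection and Preliminaries}

Our general reference is \cite{OT}, whose Chapter~4 is valid over any field.

\subsection{Arrangements of hyperplanes}
All arrangements are central. We write $L(\A)$ for the intersection lattice, $\chi(\A,t)$ for the characteristic polynomial, $\A_X$ for a localization and $\A^H$ for a restriction.

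A hyperplane $H=\ker\alpha_H$ is a point of $\PP(V^*)$. In this dual picture the members of $\A$ are called \emph{roots}. The localizations of rank two and three are the \emph{lines} and \emph{planes} of $\A$, and a \emph{$k$-line} is a line with exactly $k$ roots. For $H\notin\A$ put
\[
\beta_\A(H)=|\A|-|(\A\cup\{H\})^H|=\sum_{X\in L(\A),\ \operatorname{codim}X=2,\ X\subset H}(|\A_X|-1).
\]
Dually, the sum runs over the lines of $\A$ through the point $H$. Adding one root to $\A$ increases $\beta_\A(H)$ by $0$ or $1$.

\subsection{Free arrangements}
Let $S$ be the symmetric algebra of $V^*$. Then $\A$ is \emph{free} if the module $D(\A)$ of derivations $\theta$ with $\theta(\alpha_H)\in\alpha_HS$ for all $H\in\A$ is free. The degrees of a homogeneous basis form the multiset $\exp\A$.

\begin{theorem}[{Terao; \cite[Thms.~4.37, 4.46, 4.51, 4.137]{OT}}]\label{thm:terao}
Let $\A$ be free.
\begin{enumerate}
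\item Every localization of $\A$ is free, and $\exp\A$ consists of the roots of $\chi(\A,t)$.
\item If $H\in\A$ and $\A^H$ is free with $\exp\A^H\subset\exp\A$, then $\A\setminus\{H\}$ is free. Its exponents are obtained by lowering the remaining exponent by one.
\item If $H\notin\A$ and $\A\cup\{H\}$ is free, then its exponents are obtained from $\exp\A$ by replacing an exponent equal to $\beta_\A(H)$ with $\beta_\A(H)+1$.
\end{enumerate}
\end{theorem}

Every non-empty free arrangement has the exponent $1$. This gives the following test; compare \cite[\S2.3]{Muc}.

\begin{lemma}\label{lem:test}
Let $\A$ be free with exponents $1<d_2\le\dots\le d_\ell$. If $H\notin\A$ and $\A\cup\{H\}$ is free, then $\beta_\A(H)\in\{d_2,\dots,d_\ell\}$. If $H\in\A$ and $\A\setminus\{H\}$ is free, then $|\A|-|\A^H|\in\exp\A$.
\end{lemma}

The next lemma is due to Yuzvinsky \cite{Yuz}. We include a proof that works in all characteristics.

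\begin{lemma}\label{lem:formal}
If $\A$ is free, then the linear relations among the $\alpha_H$ are generated by relations with three terms.
\end{lemma}
\begin{proof}
We may assume that $v\mapsto(\alpha_H(v))_H$ embeds $V$ in $\K^\A$. Let $\tilde V\supseteq V$ be the subspace defined by the three-term relations, and put
\[
\tilde D=\{\theta\in S\otimes\tilde V\mid\theta_H\in\alpha_HS\text{ for all }H\}.
\]
This module is reflexive, and $D(\A)$ is the kernel of $\varphi\colon\tilde D\to S\otimes(\tilde V/V)$.

The forms $\alpha_H$ in a prime ideal of height at most two span a space of dimension at most two. So each vector of $\tilde V$ is congruent modulo $V$ to one whose coordinates vanish at these $H$. Hence $\operatorname{coker}\varphi$ has codimension at least three, and
\[
\operatorname{Ext}^1(\operatorname{im}\varphi,D(\A))=\operatorname{Ext}^2(\operatorname{coker}\varphi,D(\A))=0.
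\]
Thus $\operatorname{im}\varphi$ is a direct summand of $\tilde D$. It is therefore reflexive, so $\varphi$ is onto. As $\tilde D$ vanishes in degree zero, $\tilde V=V$.
\end{proof}

\subsection{Recursively free arrangements}
\begin{definition}[{\cite[Def.~4.60]{OT}}]
The \emph{recursively free} arrangements form the smallest class that contains the empty arrangements and satisfies the following rule. Let $H\in\A$ with $\A^H$ in the class. If one of $\A$ and $\A\setminus\{H\}$ is in the class and its exponents contain $\exp\A^H$, then so is the other.
\end{definition}

Allowing only the step from $\A\setminus\{H\}$ to $\A$ gives the inductively free arrangements. These include all supersolvable ones.

A recursively free arrangement is joined to the empty one by a chain of free arrangements in which neighbours differ by one hyperplane. Localizations of recursively free arrangements are recursively free, and a product is recursively free if and only if its factors are \cite[Thms.~1.1, 1.2]{HRS}.

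The following is contained in \cite[\S3]{Yos} and its proofs.

\begin{lemma}\label{lem:block}
Let $\A$ be defined over $\F_q$. Call $\A$ \emph{blocking} if every $\F_q$-line of $\PP(V^*)$ contains a root. For $\ell=3$ this means $\chi(\A,q)=0$.
\begin{enumerate}
\item If $\A$ is blocking, it is recursively free, and $1,q,\dots,q^{\ell-2}$ are among its exponents.
\item If $\ell=3$, $|\A|\ge2q$ and $\A$ is not blocking, then $\A$ is not free.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The arrangement of all $\F_q$-hyperplanes is supersolvable with exponents $1,q,\dots,q^{\ell-1}$. Delete the hyperplanes outside $\A$ one at a time. Each restriction consists of all $\F_q$-hyperplanes in dimension $\ell-1$, so each step is allowed.

(2) Suppose $\exp\A=\{1,d_2,d_3\}$ with $d_2\le d_3$. The derivation $\sum x_j^q\partial_j\in D(\A)$ gives $d_2\le q$. The number $\chi(\A,q)$ counts the rational vectors in the complement, so it is positive. Hence $d_2,d_3<q$, and $|\A|<2q$.
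\end{proof}

\subsection{Reflection arrangements}
If $V$ is semisimple, each reflection acts non-trivially on just one irreducible summand. Then $\A(W)$ is the product of the arrangements of the irreducible factors and an empty arrangement.

An irreducible reflection group is absolutely irreducible and can be written over the field generated by its traces. All hyperplanes that we add in order to prove recursive freeness are defined over this field. Failure of recursive freeness descends from the algebraic closure. So from now on $\K$ is algebraically closed.

A complex reflection group $G$ can be reduced modulo a prime $\pp$ above $p$ by choosing a $G$-stable lattice. An irreducible reduction does not depend on the lattice. It does not depend on $\pp$ either, because the Galois conjugates of $G$ are conjugate to $G$. We write $\A(G)$ also for the reduced arrangement. If $p\nmid|W|$, then $W$ is such a reduction; see \cite{DR}.

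\begin{lemma}\label{lem:lattice}
Reduction preserves $L(\A(G))$ if $p\nmid|G|$. It also does so for $G_{23}$ and $G_{29}$ if $p=3$, for $G_{32}$, $G_{33}$, $G_{35}$ and $G_{36}$ if $p=5$, and for $G_{36}$ and $G_{37}$ if $p=7$.
\end{lemma}
\begin{proof}
The rank of a set of roots is the codimension of the fixed space of the corresponding reflection subgroup. For $p\nmid|G|$ this is determined by the character.

In the other cases we show that a basis consisting of roots remains a basis. Three independent roots of $G_{23}$ generate $G_{23}$ or $A_1^3$. Both contain $-1$, so they fix no non-zero vector modulo $3$. For the Weyl groups the listed primes are good, so the root lattice modulo a sublattice spanned by roots has no $p$-torsion \cite[I.4.3]{SS}.

The root lattices of $G_{29}$, $G_{32}$ and $G_{33}$ have discriminants $1,9,2$, and their roots have squared lengths $2,3,2$. In each case $p$ is inert in the ring of definition. If a basis of roots degenerates, its Gram determinant is a multiple of $p^2$ times the discriminant. By Hadamard's inequality it is at most $16,81,32$ respectively. This excludes $G_{32}$ and $G_{33}$, and leaves the value $9$ for $G_{29}$.

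If two of the four roots have an inner product of norm $2$, or three of them have a connected diagram, Fischer's inequality bounds the determinant by $8$. So the four roots are of type $A_2\times A_2$. But in $G_{29}$ only one root is orthogonal to a given $A_2$, as the coordinates in \S\ref{ss:31} show.
\end{proof}

\begin{theorem}[\cite{BC,HR}]\label{thm:IF}
For an irreducible complex reflection group $G$, the arrangement $\A(G)$ is inductively free unless $G$ is $G(r,r,\ell)$ with $r,\ell\ge3$, or one of $G_{24}$, $G_{27}$, $G_{29}$, $G_{31}$, $G_{33}$, $G_{34}$.
\end{theorem}

\section{Proof of Theorem \ref{thm:A}}

Inductive freeness is a property of the lattice. By Lemma~\ref{lem:lattice} it therefore suffices to treat the exceptions in Theorem~\ref{thm:IF}. We include several modular characteristics that are needed in Section~\ref{sec:mod}.

\subsection{The reflection arrangements $\A(G(r,r,\ell))$}\label{ss:mon}
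The argument of \cite[Thm.~3.6]{AHR} works whenever $p\nmid r$. The arrangement $\A(G(r,1,\ell))$ is supersolvable. Delete its coordinate hyperplanes one at a time. Each restriction is $\A(G(r,1,\ell-1))$, with exponents $1,r+1,\dots,(\ell-2)r+1$, so each step is allowed. Hence $\A(G(r,k,\ell))$ is recursively free for every divisor $k$ of $r$.

\subsection{The reflection arrangement $\A(G_{24})$}
In this subsection and the next we draw $\A$ in $\PP(V)$, as lines with multiple points. A triple of coordinates stands for its orbit under signed permutations.

In both cases $P_0=(0:0:1)$ is a quadruple point, lying on the lines $xy(x^2-y^2)=0$. Any other line $H$ through $P_0$ has an equation $x=ty$. We call $t$ its \emph{slope} and $w(H)=\beta_\A(H)-3$ its \emph{weight}. Thus each multiple point $P\ne P_0$ on $H$ contributes $|\A_P|-1$ to the weight.

\begin{lemma}\label{lem:24}
For $p\ne2,7$ the arrangement $\A=\A(G_{24})$ is recursively free.
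\end{lemma}
\begin{proof}
Let $\nu,\bn$ be the roots of $t^2+t+2$. The linear forms of $\A$ are $(1,0,0)$, $(1,1,0)$ and $(1,1,\nu)$. In characteristic zero the quadruple points are $(1,0,0)$, $(1,1,0)$, $(1,1,\bn)$, and the triple points are $(1,1,1)$, $(1,\nu,0)$, $(1,1,\bn^2)$.

The multiple points on $z=0$ have slopes $0,\infty,\pm1,\pm\nu^{\pm1}$. They remain distinct for odd $p$, since $\nu^4-1$ has norm $16$. By transitivity on the lines, the lattice is preserved, and $\chi(\A,t)=(t-1)(t-9)(t-11)$. For $p=3$ and $p=11$ we now apply Lemma~\ref{lem:block} over $\F_9$ and $\F_{11}$.

For the other $p$ we use the supersolvable resolution of \cite[\S3.2]{Muc}. Consider the lines of slope $\pm t^{\pm1}$ for $t=\nu,\bn^2,\bn$. These twelve lines are distinct and not in $\A$, because the norms of
\[
\bn^8-1,\quad \nu^2-\bn^2,\quad \nu^2\bn^2-1,\quad \bn^6-1,\quad \nu^2-\bn^4,\quad \nu^2\bn^4-1
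\]
involve only the primes $2,3,7,11$. Their weights are $2,4,6$ respectively. Adding them joins $P_0$ to every multiple point, so the result is supersolvable with exponents $1,15,17$.

The restriction to a line of weight $w$ has exponents $1,17-w$. Deleting the twelve lines in order of increasing weight is therefore allowed. The exponents pass through $\{1,13,15\}$ and $\{1,11,13\}$ to $\{1,9,11\}$.
\end{proof}

\subsection{The reflection arrangement $\A(G_{27})$}
\begin{proposition}\label{prop:27}
For $p\ne2,3$ the arrangement $\A=\A(G_{27})$ is recursively free if and only if $p\in\{5,19,31\}$.
\end{proposition}

We first work in characteristic zero. Let $\tau^2=\tau+1$ and $\omega^2+\omega+1=0$, and let a bar denote complex conjugation. Put
\[
\nu=\tau+\omega,\qquad a=\omega\tau,\qquad c=\bar a,\qquad\rho=\omega-\omega^2,\qquad u=\nu/\bn.
\]
These numbers are units away from $2$ and $3$. They satisfy
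\begin{gather*}
\nu\bn=2,\quad\nu^2+\bn^2=1,\quad\nu-\bn=\rho,\quad\nu^2=2u,\quad2u^2-u+2=0,\\
\nu+1=-c\bn,\quad\nu-1=\bn/c,\quad c+c^{-1}=-\nu,\quad c-c^{-1}=-\nu^2.
\end{gather*}
In suitable coordinates the $45$ linear forms of $\A$ are $(1,0,0)$, $(1,1,0)$, $(1,1,\nu)$ and $(1,a,a^{-1})$; compare \cite[Ch.~7]{LT}. The identities above and their conjugates give the following multiple points:
\[
\begin{array}{rl}
36\text{ quintuple:}&(1,a,0),\ (1,1,\bn c^{\pm1});\\
45\text{ quadruple:}&(1,0,0),\ (1,1,0),\ (1,1,\bn),\ (1,c,c^{-1});\\
120\text{ triple:}&(1,1,1),\ (1,\omega,\omega^2),\ (1,\nu,0),\ (1,a^2,0),\ (1,1,\bn^2),\\
&(1,1,\bn c^{\pm2}),\ (1,\bn,\rho),\ (c,c^{-1},\rho).
\end{array}
\]
They account for all $990$ pairs of lines, so there are no others. The group is transitive on the lines and on the quadruple points. Each line carries $16$ points, and $\chi(\A,t)=(t-1)(t-19)(t-25)$.

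The function $j(t)=(t-t^{-1})^2/4$ separates the sets $\{\pm t^{\pm1}\}$. Such a set has four elements unless $j(t)\in\{0,-1,\infty\}$. Table~\ref{tab:1} lists the lines that join $P_0$ to a multiple point and do not belong to $\A$. It is read off from the list of points. For example, the line of slope $\bn$ carries the quadruple points $(\bn:1:\pm1)$ and the triple points $(\bn:1:\pm\rho)$, so its weight is $10$.

\begin{table}[ht]
\[
\begin{array}{c|l|c|l}
\text{row}&\text{slope }t&\text{weight}&j(t)\\\hline
\rw A&c&12&u^2\\
\rw B&c^2,\ \bn&10&2u^3,\ u^3/2\\
\rw C&a&4&u^{-2}\\
\rw D&\rho,\ \omega&4&-4/3,\ -3/4\\
\rw E&\bn^2,\ \rho/\bn&4&-\frac32u^5,\ -\frac23u^5\\
\rw F&\bn c^{\pm1}&8&\omega^{\pm1}u^4\\
\rw G&\rho c^{\pm1}&4&-\frac23a^{\pm2}u^3\\
\rw H&\bn c^{\pm2}&4&-\frac32c^{\pm2}u^3\\
\rw I&a^2,\ \nu&2&2u^{-3},\ u^{-3}/2
\end{array}
\]
\caption{Lines through $P_0$. Each entry stands for four lines.}\label{tab:1}
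\end{table}

Modulo $p$, the weight of a line is the sum of the weights of all entries with its value of $j$. The sum is doubled if this value is $-1$.

\begin{lemma}\label{lem:coinc}
Let $p\ne2,3,5$. Two entries from rows $\rw A$--$\rw H$, or one such entry and $-1$, can agree only if $p$ appears in the corresponding cell of Table~\ref{tab:2}.
\end{lemma}

\begin{table}[ht]
\[
\begin{array}{c|ccccccc}
&\rw B&\rw C&\rw D&\rw E&\rw F&\rw G,\rw H&-1\\\hline
\rw A&-&-&-&19&-&19&-\\
\rw B&-&19&19&19&19&19,31&-\\
\rw C&&&-&79&19&7,31&-\\
\rw D&&&7&19,31&19,31&19,31&-\\
\rw E&&&&-&31&19,31,61&-\\
\rw F&&&&&-&19&-\\
\rw G,\rw H&&&&&&7,19,31&61
\end{array}
\]
\caption{Possible coincidences. The two entries of $\rw G$ never agree, nor do those of $\rw H$.}\label{tab:2}
\end{table}

\begin{proof}
For $k=1,\dots,7$ the numbers $T_k=u^k+u^{-k}$ are
\[
\tfrac12,\quad-\tfrac74,\quad-\tfrac{11}8,\quad\tfrac{17}{16},\quad\tfrac{61}{32},\quad-\tfrac7{64},\quad-\tfrac{251}{128}.
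\]
An equality among $\rw A$--$\rw E$ and $-1$ reads $u^k=\lambda$ with $\lambda$ rational. So $p$ divides the numerator of $T_k-\lambda-\lambda^{-1}$. For example, $\rw C=\rw E$ gives $T_7+\frac{13}6=\frac{79}{384}$.

An equality of $\rw F$ or $\rw G$ with an earlier row or with $-1$ reads $y=\lambda u^k$. Here $y$ is one of $\omega^{\pm1}$, $a^{\pm2}$, $c^{\pm2}$, $\tau^{\pm2}$, and $y+y^{-1}$ equals $-1$, $-1-2u$, $2u-2$, $3$ respectively. Adding the inverted equation gives $mu+n=0$, so $p$ divides the norm $m^2+mn/2+n^2$.

The map $j\mapsto1/\bar j$ preserves each of the rows $\rw A$--$\rw F$ and exchanges $\rw G$ with $\rw H$. Up to this symmetry and to factors $2,3,5$, the expressions $mu+n$ are as follows:
\[
\begin{array}{c|c|c}
&\text{against }\rw F&\text{against }\rw G\\\hline
\rw A&1&34u+3\\
\rw B&3u-4&6u-7,\quad24u-13\\
\rw C&19&217(2u-1)\\
\rw D&98u-45&25u-8,\quad19(66u-13)\\
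\rw E&5u-4&19(11u-6),\quad8u-3\\
\rw F&&u+4,\quad17u-10\\
-1&1&126u-31
\end{array}
\]
Their norms give the stated primes.

An equality $\rw G=\rw H$ means $9/4\in\{\omega^{\pm1},\tau^{\pm4}\}$, so $p$ divides $133$ or $155$. Finally, $\omega-\omega^2=\rho$ and $c^2-c^{-2}=\nu^3$ are units modulo $p$. So the two entries in each of $\rw F,\rw G,\rw H$ are distinct.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:27}]
The points on $z=0$ have slopes $0,\infty,\pm1$ and those of rows $\rw C$ and $\rw I$. The values of $T_1$, $T_2$ and $T_3$ show that these $16$ slopes remain distinct for $p\ge5$. So the lattice is preserved. For $p=5$ and $p=19$ the arrangement is defined over $\F_{25}$ and $\F_{19}$, and Lemma~\ref{lem:block} applies.

Let $p=31$. We may take $\tau=13$ and $\omega=25$. The forms of $\A$ are then $(1,0,0)$, $(1,1,0)$, $(1,1,7)$ and $(1,2,4)$. They meet the line $y=9x$ in $P_0$ and in the points $(1:9:t)$ with
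\[
\pm t\in\{0,1,2,3,5,6,7,9,10,12,13,14,15\}.
\]
So exactly six rational points of this line lie outside $\A$, namely those with $\pm t\in\{4,8,11\}$.

Consider the twelve lines $x_j=\pm9x_k$ with $j\ne k$. None of the six points lies on a second of these lines, since that would require $\pm t\in\{1,7,9,12\}$. By symmetry the twelve lines cover $72$ distinct rational points outside $\A$. There are only $\chi(\A,31)/30=72$ such points. Hence $\A$ together with the twelve lines is blocking, and it is recursively free with exponents $1,25,31$.

Now delete the twelve lines. Each restriction has $32-6=26$ points, hence exponents $1,25$. So every step is allowed, and $\A$ is recursively free.

Finally let $p\notin\{2,3,5,19,31\}$ and suppose that $\A$ is free. No deletion is free, since $45-16=29$ is not an exponent. If $\A\cup\{H\}$ is free, then $\beta_\A(H)\in\{19,25\}$ is odd. So $H$ contains a quadruple point, which we may take to be $P_0$, and $w(H)\ge16$.

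By Lemma~\ref{lem:coinc}, the entries from $\rw A$--$\rw H$ that share a value of $j$ have total weight at most $12$. Indeed, the only possible groups lie within $\{\rw C,\rw G,\rw H\}$ or $\{\rw D,\rw D\}$ for $p=7$, within $\{\rw E,\rw G\}$ or $\{\rw E,\rw H\}$ for $p=61$, and within $\{\rw C,\rw E\}$ for $p=79$. Row $\rw I$ adds at most $2$. The value $-1$ is taken by at most one entry, from $\rw G$ or $\rw H$, which gives weight $8$. Thus $w(H)\le14$, a contradiction.
\end{proof}

\subsection{The reflection arrangements $\A(G_{29})$ and $\A(G_{31})$}\label{ss:31}
We return to the dual picture. Let $i^2=-1$, and let $\zeta,\zeta',\zeta''$ range over the fourth roots of unity. The roots of $\A=\A(G_{31})$ are
\[
e_j,\qquad e_j-\zeta e_k,\qquad(1,\zeta,\zeta',\zeta'')\quad\text{with }\zeta\zeta'\zeta''=\pm1.
\]
Those of $\B=\A(G_{29})$ are the $e_j-\zeta e_k$ and the roots with $\zeta\zeta'\zeta''=1$.

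\begin{theorem}\label{thm:31}
The arrangement $\A$ is not recursively free for $p\ne2,3,5$. The arrangement $\B$ is not recursively free for $p\ne2,5$.
\end{theorem}

We first bound $\beta$ at points outside $\A$. Then we exhibit a family of subarrangements of $\A$ that no chain of free arrangements can leave.

\subsubsection{Hyperplanes outside $\A(G_{31})$}
We use the following data from \cite[App.~C]{OT}. The planes of $\A$ have types $A_1\times A_2$, $A_3$ and $G(4,2,3)$. A $3$-line lies in three planes $G(4,2,3)$. A $2$-line lies in two planes $G(4,2,3)$ and four planes $A_3$.

The planes of $\B$ have types $A_1\times A_2$, $A_3$, $B_3$ and $G(4,4,3)$. A $3$-line lies in two planes $G(4,4,3)$ and one plane $B_3$. A $2$-line lies in two planes $B_3$ and four planes $A_3$.

\begin{lemma}\label{lem:beta}
Let $z\notin\A$. Then $\beta_\A(z)\le11$ for $p\ne2,3,5$, and $\beta_\B(z)\le7$ for $p\ne2,5$.
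\end{lemma}
\begin{proof}
Two lines through $z$ span a plane, and we call $z$ a \emph{crossing} of that plane. A plane $A_1\times A_2$ has no crossing. A crossing of $A_3$ lies on exactly two of its lines, both of them $2$-lines.

The other planes have coordinates in which their roots are among the $e_j$ and $e_j-\zeta e_k$ with $j,k\le3$. All of these occur for $G(4,2,3)$, all but the $e_j$ for $G(4,4,3)$, and the real ones for $B_3$. The lines are the long lines $z_j=0$, the $2$-lines $z_j=\zeta z_k$, and the $3$-lines $z_1+\zeta z_2+\zeta'z_3=0$. A long line meets every other line in a root of $\A$. So if $z$ lies on a long line, it lies on no other, and both bounds hold.

Up to permuting the coordinates and multiplying them by fourth roots of unity, the crossings of $G(4,2,3)$ are:
\begin{itemize}
\item $(1,1,1)$, on three $2$-lines;
\item $(1,1,2)$, on one $2$-line and one $3$-line;
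\item $(1,1,1+i)$, on one $2$-line and two $3$-lines.
\end{itemize}
This holds for $p\ne2,3,5$. For $p=3$ the first two types merge into a point on three $2$-lines and one $3$-line. Only the first two types occur in $B_3$, and only the third in $G(4,4,3)$.

If $z$ lies on a $3$-line of $\A$, then $\beta_\A(z)\le2+3\cdot3=11$. If it lies on $2$-lines only, then $\beta_\A(z)\le1+2\cdot2+4=9$.

Suppose that $z$ lies on a $3$-line $L$ of $\B$. For $p\ne3$ we get $\beta_\B(z)\le2+2\cdot2+1=7$. For $p=3$ the only crossing of $B_3$ on $L$ is the point fixed by the reflections in the roots of $L$. This point is not a crossing of $G(4,4,3)$, so $\beta_\B(z)\le6$.

Suppose that $z$ lies on $2$-lines of $\B$ only. Let one of them be spanned by roots $r,s$ of squared length $2$. On it, the crossings of planes $A_3$ have the form $r+\zeta s$, and those of planes $B_3$ have the form $r+\zeta(1+i)^{\pm1}s$. These differ, since $(1+i)^4=-4\ne1$. Hence $\beta_\B(z)\le5$.
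\end{proof}

\subsubsection{Admissible subarrangements of $\A(G_{31})$}
Let $p\ne2,3,5$. By \cite[\S3.4]{Muc}, the roots fall into $15$ orthogonal frames $F_e$ of four roots each. They are indexed by the edges $e$ of the complete graph on $\{1,\dots,6\}$, and $G_{31}$ permutes them as $S_6$. If $M_v$ is the union of the five frames with $v\in e$, then $\A\setminus M_v$ is conjugate to $\B$.

The lines are as follows. By transitivity it suffices to check this at the frame $\{e_1,\dots,e_4\}$.
\begin{itemize}
\item For a triangle, two roots from different frames span a $3$-line. Its third root lies in the third frame.
\item For a perfect matching, the twelve roots lie on two $6$-lines, each containing one half of each frame. Two roots from different frames and different $6$-lines are orthogonal and span a $2$-line. The three matchings through $e$ halve $F_e$ in three different ways.
\end{itemize}
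Each root lies on $31$ lines, and $\chi(\A^H,t)=(t-1)(t-13)(t-17)$.

Call $N\subseteq\A$ \emph{admissible} if no line of $\A$ has all its roots in $N$. This is condition $(*)$ of \cite{Muc}. The sets $\emptyset$ and $M_v$ are admissible. Put $n=|N|$ and $n_e=|N\cap F_e|$. When the roots of an admissible $N$ are deleted one at a time, each restriction is the full $\A^H$. Therefore
\begin{equation}\label{eq:chi}
\chi(\A\setminus N,t)=(t-1)(t-13)(t-17)(t-29+n).
\end{equation}
The configurations in the next lemma appear in \cite{Muc}. We give a short independent proof that there are no others.

\begin{lemma}\label{lem:adm}
Let $N$ be admissible with $n\ge13$. Then either $N\subseteq M_v$ for some $v$, or $n=13$ and, after renumbering, $n_{56}=1$ and $n_e=2$ for all $e\subset\{1,2,3,4\}$.
\end{lemma}
\begin{proof}
Let $\Gamma=\{e\mid n_e>0\}$. Let $m(e)$ be the number of perfect matchings that contain $e$ and another edge of $\Gamma$. Admissibility has three consequences.
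\begin{itemize}
\item[(a)] If $m(e)=1$ then $n_e\le2$, and if $m(e)\ge2$ then $n_e\le1$. The sum of the $n_e$ over a matching is at most $5$.
\item[(b)] If $e,f$ lie in a triangle of $\Gamma$, then $n_e+n_f\le4$.
\item[(c)] $\Gamma$ does not contain two disjoint triangles.
\end{itemize}
Parts (a) and (b) follow from the description of the lines. Part (c) is the Kochen--Specker property of the $24$ real roots \cite{Per}, and is seen as follows. These roots fill the frames of two disjoint triangles. If all six frames meet $N$, we may assume that $N$ contains $e_1$, and hence, after sign changes, $e_1+e_2$, $e_1+e_3$ and $e_1+e_4$. The only root $(1,\pm1,\pm1,\pm1)$ orthogonal to none of these is $(1,1,1,1)$. So one of the two frames of such roots misses $N$, a contradiction.

Each edge lies in four of the ten pairs of disjoint triangles. So (c) gives $|\Gamma|\le12$. Thus the largest $n_e$, say $n_{12}$, is at least $2$.

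Suppose $n_{12}\ge3$. Then every edge of $\Gamma$ meets $\{1,2\}$. Let $U_1,U_2\subseteq\{3,\dots,6\}$ be the sets of neighbours of $1$ and $2$. If one of them is empty, $N$ lies in $M_1$ or $M_2$. Assume that neither is. For $x\in U_1\cap U_2$ we have $n_{1x}=1$ by (b). For $x\in U_1\setminus U_2$ we have $m(1x)=|U_2|$. The same holds with $1$ and $2$ exchanged. So $n\le4+8$ if $|U_1|,|U_2|\ge2$, while $n\le4+7+1$ if exactly one of the sets is a singleton, and $n\le8$ if both are. This contradicts $n\ge13$.

Suppose $n_{12}=2$. After renumbering, the edges of $\Gamma$ inside $\{3,\dots,6\}$ are among $34$ and $56$. The edges between $\{1,2\}$ and $\{3,\dots,6\}$ form two groups, $\{13,14,25,26\}$ and $\{23,24,15,16\}$. By (a), a group contributes at most $4$ to $n$, unless its values are $2,2,1,0$.

In that case we may assume $n_{13}=n_{14}=2$ and $n_{25}=1$. Then (a) excludes $23$, $24$ and $56$ from $\Gamma$ and gives $n_{34}\le1$. So $n\le2+1+5+4=12$, which is impossible.

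Hence $n\le8+n_{12}+n_{34}+n_{56}\le13$, and equality holds. We may assume $n_{34}=2$ and $n_{56}=1$. By (a), no edge of $\Gamma$ joins $\{1,2\}$ to $\{5,6\}$. So $n_{13}=n_{14}=n_{23}=n_{24}=2$.
\end{proof}

\begin{proposition}\label{prop:closed}
Let $p\ne2,3,5$, let $N$ be admissible, and suppose that $\C=\A\setminus N$ is free. Then every free arrangement that differs from $\C$ by one hyperplane is the complement in $\A$ of an admissible set.
\end{proposition}
\begin{proof}
By \eqref{eq:chi} and Lemma~\ref{lem:adm}, $\exp\C=\{1,13,17,29-n\}$ and $n\le20$. Adding a root of $N$ preserves admissibility.

Let $z\notin\A$. By Lemma~\ref{lem:beta}, $\beta_\C(z)\le11$. If $n\ge18$, then $\C$ consists of a conjugate of $\B$ and $20-n$ further roots, so also $\beta_\C(z)\le27-n$. In all cases $\beta_\C(z)<\min(13,29-n)$. By Lemma~\ref{lem:test}, $\C\cup\{z\}$ is not free.

Now let $z\in\C$, and let $s$ be the number of lines of $\A$ through $z$ whose other roots all lie in $N$. If $s=0$, then $N\cup\{z\}$ is admissible. Suppose that $s>0$ and that $\C\setminus\{z\}$ is free. Then $|\C|-|\C^z|=29-n+s$ equals $13$ or $17$. So $n-s\ge12$, and Lemma~\ref{lem:adm} applies.

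If $N\subseteq M_v$, then $z\notin M_v$, because $s>0$. Four $3$-lines and six $2$-lines through $z$ have their other roots in $M_v$. Hence $s\ge10-(20-n)$, that is, $n-s\le10$.

In the other case $n=13$. For $f\subset\{1,2,3,4\}$, the set $N\cap F_f$ is a half of $F_f$ for the matching through $f$ and $56$. If $z$ lies in $F_{56}$ or in one of these $F_f$, then for some matching through $56$ it lies on the $6$-line that misses $N$. So it spans $2$-lines with at least three roots of $N$. If $z$ lies in $F_{x5}$ or $F_{x6}$ with $x\le4$, it spans a $2$-line with a root of $N\cap F_f$ for each of the three $f$ that avoid $x$. Thus $s\ge3$, and again $n-s\le10$. Both cases contradict $n-s\ge12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:31}]
For $p\ne2,3,5$, Proposition~\ref{prop:closed} shows that a chain of free arrangements starting at $\A$ or $\B$ never reaches the empty arrangement.

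Let $p=3$ and suppose that $\B$ is free. By Lemma~\ref{lem:lattice} its exponents are $1,9,13,17$, and $|\B|-|\B^H|=19$ for every $H\in\B$. So no deletion is free. By Lemma~\ref{lem:beta}, only a root of $\A\setminus\B$ could be added. These roots form one orbit under $G_{29}$, so it suffices to consider $e_4$.

The plane $z_1+z_2+z_3=0$ contains exactly five roots of $\B\cup\{e_4\}$, namely
\[
e_1-e_2,\quad e_1-e_3,\quad e_2-e_3,\quad(1,1,1,1),\quad e_4.
\]
Only the first three are collinear. This localization has characteristic polynomial $(t-1)(t^2-4t+5)$, so $\B\cup\{e_4\}$ is not free.
\end{proof}

\subsection{The reflection arrangement $\A(G_{33})$}
\begin{lemma}\label{lem:33}
For $p\ne2,3$ the arrangement $\A=\A(G_{33})$ is not recursively free.
\end{lemma}
\begin{proof}
The lattice is preserved by Lemma~\ref{lem:lattice}. Suppose that $\A$ is free. Its exponents are $1,7,9,13,15$, and $|\A|-|\A^H|=17$, so no deletion is free.

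The planes have types $A_1^3$, $A_1\times A_2$, $A_3$ and $G(3,3,3)$. The $2$-lines form one orbit, and each lies in six planes $A_3$ \cite[App.~C]{OT}. Only $A_3$ and $G(3,3,3)$ have crossings. These lie on $2$-lines only in the first case, and on $3$-lines only in the second.

Let $z\notin\A$. If $z$ lies on a $3$-line, then all lines through $z$ are $3$-lines. So $\beta_\A(z)$ is even and is not an exponent.

Suppose that $z$ lies on a $2$-line. We may assume that it is spanned by $r=e_1-e_2$ and $s=e_3-e_4$ in a parabolic subgroup $G(3,3,4)$. This subgroup has three planes $A_3$ through the line, with crossings $r\pm\omega^ks$ for $k=0,1,2$. These six points are distinct. So $z$ is a crossing of at most four of the six planes $A_3$, and $\beta_\A(z)\le5$. By Lemma~\ref{lem:test}, no addition is free.
\end{proof}

\subsection{The reflection arrangement $\A(G_{34})$}
\begin{lemma}\label{lem:34}
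For $p\ne2,3$ the arrangement $\A(G_{34})$ is not recursively free.
\end{lemma}
\begin{proof}
The roots orthogonal to a fixed root $v$ form $\A(G_{33})$. Every other root $r$ has $|\langle r,v\rangle|^2\in\{1,4\}$. So $\A(G_{33})$ remains a localization modulo $p$, and Lemma~\ref{lem:33} applies.
\end{proof}

This finishes the proof of Theorem~\ref{thm:A}.

\section{Proof of Theorem \ref{thm:B}}\label{sec:mod}

We use the classification due to Kantor, Wagner, Zalesski\u\i\ and Sere\v zkin \cite{Kan,Wag,ZS}. The statement follows the account of Kemper and Malle \cite{KM}; see also \cite{Bro}.

\begin{theorem}\label{thm:class}
Let $W$ be a finite irreducible reflection group with $\ell\ge3$ whose order is divisible by $p$. Then $W$ is conjugate to one of the following:
\begin{itemize}
\item[(a)] a group in Theorem \ref{thm:B}(1);
\item[(b)] a group in Theorem \ref{thm:B}(2);
\item[(c)] a group with $\Omega_\ell(q)<W\le\mathrm O_\ell(q)$, for a non-degenerate quadratic form of either type, where $\ell$ is even if $q$ is;
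\item[(d)] $S_{\ell+2}$ with $p\mid\ell+2$, acting on the sum-zero vectors modulo the constant ones;
\item[(e)] the reduction of $G_k$, where $k\in\{23,24,29,30,31,36,37\}$ for $p=3$, $k\in\{27,29,31,32,33,34,35,36,37\}$ for $p=5$, and $k\in\{34,36,37\}$ for $p=7$;
\item[(f)] $3.\mathrm{Alt}_6<\mathrm{SL}_3(4)$, the reduction of $G_{34}$ modulo $2$, $2\times3.\mathrm{Alt}_7<\mathrm{GL}_3(25)$, or $4.\mathrm L_3(4).2_2<\mathrm{GU}_4(3)$.
\end{itemize}
\end{theorem}

The irreducible modular reductions not named here, such as $G_{24}$ modulo $7$, occur in (b) or (c). In (d) the reflections are the transpositions, except that we count $S_6=\mathrm{Sp}_4(2)$ under (b). In (e), and for $G_{34}$ modulo $2$, they are the reductions of the complex reflections.

\subsection{The monomial, linear, symplectic and unitary groups}
In (a) we have the braid arrangement, which is supersolvable, and the arrangements of \S\ref{ss:mon}. In (b) the roots are either all points of the projective space over $\F_q$, or they include all points of a Hermitian variety over $\F_{q^2}$. A Hermitian variety meets every line. So these arrangements are blocking, and they are recursively free by Lemma~\ref{lem:block}.

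\subsection{The orthogonal groups}
In (c) the roots are all non-singular points or, for odd $q$, one of the two square classes of such points. Each negative answer below comes from applying Lemma~\ref{lem:block}(2) to a plane.

Suppose that all non-singular points occur. A line without roots is then totally singular. For $\mathrm O_3(q)$ and $\mathrm O_4^-(q)$ there is no such line, so the arrangement is blocking. If $\ell\ge5$, take a totally singular line $T$ and a non-singular point of $T^\perp$. They span a plane with $q^2\ge2q$ roots, none on $T$. For $\mathrm O_4^+(q)$ we have $q\ge3$, since the reflections generate a reducible group when $q=2$. A tangent plane contains two totally singular lines and $q^2-q\ge2q$ roots. In these two cases $\A(W)$ is not free.

Suppose that only one class occurs, and let $\ell=3$. The external points of a conic meet every line, so they give a blocking arrangement. This is the case in which the reflecting lines are the secants. The $q(q-1)/2$ internal points miss the tangents. They give a reducible group for $q=3$, and a non-free arrangement for $q\ge5$.

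If $\ell\ge4$, there are non-degenerate planes of both discriminants. In some of them the roots are the internal points. So $\A(W)$ is not free for $q\ge5$.

Let $q=3$ and $\ell\ge4$. One class in a $4$-space of plus type generates $G(2,2,4)$, which belongs to (a). Every other space contains a $4$-space of minus type. In a tangent plane of the latter, four lines pass through the singular point. Two of them carry three roots each, and the other two carry none. So $\A(W)$ is not free.

\subsection{The symmetric groups and the exceptional reductions}
\begin{lemma}\label{lem:glue}
Partition a set of coordinates into blocks. Let $\Psi$ consist of the vectors $e_j-e_k$ with $j\ne k$ in a common block. Let $g\ne0$ lie in the span of $\Psi$ and be constant on each block. Then the image of $\Psi$ modulo $g$ is not free, except possibly if $p=2$ and $g$ has at most six non-zero coordinates, or $p=3$ and $g$ has exactly three.
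\end{lemma}
\begin{proof}
Suppose that $g$ is a combination of at most three roots, and take as few as possible. They form a forest, and $g$ is non-zero at its leaves. So on each tree $g$ is a non-zero constant with sum zero, and the number of vertices of the tree is divisible by $p$. This leads to the stated exceptions.

Otherwise every relation among at most three images already holds in $\Psi$, while the relation $g=0$ does not. Now apply Lemma~\ref{lem:formal}.
\end{proof}

With a single block, the lemma shows that the arrangements in (d) are not free. The only exception is $S_6=\mathrm{Sp}_4(2)$.

Next consider the following groups from (e), each with a root subsystem $\Psi$ of full rank:
\[
\begin{array}{c|ccccc}
G&G_{30},G_{31}&G_{36}&G_{37}&G_{29},G_{31}&G_{37}\\\hline
p&3&3&3&5&5\\
\Psi&A_2\times A_2&A_2\times A_5&A_8&A_4&A_4\times A_4
\end{array}
\]
In the coordinates of \S\ref{ss:31}, the roots $e_1-e_2$, $e_2-e_3$ and $(1,1,1,1)$ span $A_2\times A_2$ together with $e_4$, and $A_4$ together with $e_3-ie_4$.

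Let $\Lambda$ be the root lattice over $R=\Z$, $\Z[i]$ or $\Z[\tau]$, with roots of squared length $2$. Its discriminant is a unit, except for $G_{36}$, where it is $2$. Comparing discriminants gives $\Lambda/R\Psi\cong R/\pp$ for a prime $\pp$ above $p$. So $R\Psi$ maps onto a hyperplane of $\Lambda/\pp\Lambda$, and the roots in this hyperplane are the roots in $R\Psi$.

Write such a root as $x+iy$ or $x+\tau y$ with $x,y\in\Z\Psi$, taking $y=0$ if $R=\Z$. Then $|x|^2+|y|^2=2$, so the root is a unit multiple of an element of $\Psi$. Hence the image of $\Psi$ is a localization.

The kernel of $R\Psi/\pp\Psi\to\Lambda/\pp\Lambda$ is spanned by a vector $g$ orthogonal to $\Psi$, that is, constant on blocks. The exception for $p=3$ in Lemma~\ref{lem:glue} would put a vector of squared length $6$ into $3\Lambda$, which is impossible. So none of these seven arrangements is free.

The remaining groups in (e) have already been treated. The arrangements of $G_{23}$ $(p=3)$, of $G_{32}$, $G_{35}$, $G_{36}$ $(p=5)$ and of $G_{36}$, $G_{37}$ $(p=7)$ are inductively free by Lemma~\ref{lem:lattice} and Theorem~\ref{thm:IF}. Those of $G_{24}$ $(p=3)$ and $G_{27}$ $(p=5)$ are recursively free by Lemma~\ref{lem:24} and Proposition~\ref{prop:27}. Those of $G_{29}$ $(p=3)$, $G_{33}$ $(p=5)$ and $G_{34}$ $(p=5,7)$ are not, by Theorem~\ref{thm:31} and Lemmas~\ref{lem:33} and~\ref{lem:34}.

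\subsection{The four remaining groups}
The group $3.\mathrm{Alt}_6$ stabilizes a hyperoval in the plane over $\F_4$, and its roots are the $15$ points off the hyperoval. They meet every line. The group $2\times3.\mathrm{Alt}_7$ contains the reduction of $G_{27}$, whose arrangement is blocking over $\F_{25}$. So both arrangements are recursively free.

The root lattice of $G_{34}$ is the lattice $\Lambda$ of vectors in $\Z[\omega]^6$ that reduce modulo $2$ into the hexacode $\mathcal H$ \cite{CS}. In $\Lambda/2\Lambda$ the six roots $2e_j$ span a subspace isomorphic to $\F_4^6/\mathcal H$. It has dimension three and contains no other root. No three of the six are collinear, because $\mathcal H$ has minimum weight $4$. By Lemma~\ref{lem:formal}, this localization is not free.

\begin{lemma}
For $W=4.\mathrm L_3(4).2_2$ the arrangement $\A=\A(W)$ is not recursively free.
\end{lemma}
\begin{proof}
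The reflections map bijectively onto the class of $120$ outer involutions of $\mathrm L_3(4).2_2$, each of which centralizes a subgroup $\mathrm L_3(2)$ \cite{Atlas}. Let $s$ be a reflection with root $r$. The perfect lift of this subgroup fixes $r$, so it is again $\mathrm L_3(2)$. It acts on $r^\perp$ as the derived group of $G_{24}$ modulo $3$. For each of its $21$ involutions $g$, the element $-gs$ is a reflection. So the plane $r^\perp$ contains a copy of $\A(G_{24})$.

Let $\pi$ run over the $820$ planes defined over $\F_9$, and let $|\pi|$ be the number of roots in $\pi$. Then $\sum|\pi|=120\cdot91$ and $\sum|\pi|(|\pi|-1)=120\cdot119\cdot10$. Hence
\[
\sum_\pi(|\pi|-12)^2=120\cdot81.
\]
So each of the $120$ planes $r^\perp$ has exactly $21$ roots, and every other plane has $12$. In particular $\chi(\A,9)=0$.

Let $L$ be an $\F_9$-line with $k$ roots. The ten planes through $L$ satisfy $\sum|\pi|=120+9k$, so exactly $k$ of them have the form $r^\perp$. Thus $L^\perp$ also has $k$ roots. The lines through a root $r$ are the polars of the lines in $r^\perp$. So $r$ lies on $28$ $3$-lines and $21$ $4$-lines, and on no other line of $\A$.

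The coefficient of $t^2$ in $\chi(\A,t)$ is therefore $2\cdot1120+3\cdot630=4130$. Together with the roots $1$ and $9$ this gives
\[
\chi(\A,t)=(t-1)(t-9)(t-53)(t-57).
\]
Suppose that $\A$ is free. No deletion is free, as $|\A|-|\A^H|=71$. A point $z\notin\A$ that is not defined over $\F_9$ lies on at most one line, so $\beta_\A(z)\le3$.

Let $z\notin\A$ be defined over $\F_9$. It lies on $91$ rational lines, so $\beta_\A(z)\ge29$. The $91$ planes through $z$ satisfy $\sum|\pi|=1200$, so twelve of them have $21$ roots. Let $z$ lie on $m_3$ $3$-lines and $m_4$ $4$-lines. Counting pairs of roots in the planes through $z$ gives
\[
79\binom{12}2+12\binom{21}2=\binom{120}2+9(3m_3+6m_4).
\]
Hence $m_3+2m_4=22$, and $\beta_\A(z)=2m_3+3m_4\le44$. By Lemma~\ref{lem:test}, no addition is free.
\end{proof}

All cases of Theorem~\ref{thm:class} have now been decided, which proves Theorem~\ref{thm:B}.

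\section{Abe's conjecture and reducible groups}

Abe \cite{Abe} conjectured that some divisionally free arrangement is not recursively free. M\"ucksch confirmed this over $\mathbb C$ with $\A(G_{31})$, which is divisionally free by \cite[Cor.~4.7]{Abe}. Divisional freeness depends only on the lattice, so Lemma~\ref{lem:lattice} and Theorem~\ref{thm:31} give the following.

\begin{corollary}
Over every field of characteristic $p>5$ that contains $\sqrt{-1}$, there is a divisionally free arrangement that is not recursively free.
\end{corollary}

\begin{remark}\label{rem:all}
Let $p>0$ and let $\A=\{\ker\alpha_1,\dots,\ker\alpha_n\}$ be any arrangement in $V$. The transvections $(v,x)\mapsto(v,x+\alpha_j(v)e_j)$ of $V\oplus\K^n$ generate a group $W\cong(\Z/p)^n$. Its only reflections are the non-trivial powers of these generators. So $\A(W)$ is the product of $\A$ with an empty arrangement. A classification without the assumption of semisimplicity would thus amount to deciding recursive freeness for all arrangements in characteristic $p$.
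\end{remark}

\end{document}
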